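\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\e}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\CE}{\mathcal E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bs}{\mathbf s}
\newcommand{\BA}{\mathbf A}
\newcommand{\BB}{\mathbf B}
\newcommand{\BG}{\mathbf G}
\newcommand{\BH}{\mathbf H}
\newcommand{\BQ}{\mathbf Q}
\newcommand{\BS}{\mathbf S}
\newcommand{\bz}{\mathbf 0}
\newcommand{\wt}{\widetilde}
\newcommand{\ox}{\overline\xi}
\newcommand{\ux}{\underline\xi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\centerline{\bf THE DIRICHLET LAPLACIAN IN A NARROW STRIP}
\centerline{\bf OF ARBITRARY PROFILE}
\vskip0.3cm
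\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Near the bottom of its spectrum, the Laplacian in a narrow strip is expected
to behave like an ordinary differential operator. Under the Dirichlet
condition this is a delicate matter: the transversal energy is so large that
a tiny irregularity of the boundary can outweigh the whole longitudinal
energy.

Let $I=(-a,b)$ be a bounded interval containing $0$, and let
\[\Om_\e=\{(x,y):x\in I,\ 0<y<\e h(x)\}.\]
By a \emph{profile} we mean any bounded, lower semicontinuous function $h>0$
on $I$. Semicontinuity says only that $\Om_\e$ is open. Put $M=\sup h$, let
$\Delta_\e$ be the positive Dirichlet Laplacian in $\Om_\e$, with eigenvalues
$\lambda_j(\e)$, and write
\[\BA_\e=\Delta_\e-\frac{\pi^2}{M^2\e^2},\qquad
\La_j(\e)=\lambda_j(\e)-\frac{\pi^2}{M^2\e^2}.\]
The customary one-dimensional models for $\BA_\e$ are
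\begin{align*}
\BS_\e&=-\frac{d^2}{dx^2}+V_\e,&
V_\e&=\frac{\pi^2}{\e^2}\Bigl(\frac1{h^2}-\frac1{M^2}\Bigr),\\
\BQ_\e&=-\frac{d^2}{dx^2}+V_\e+v,&
v&=\Bigl(\frac{\pi^2}3+\frac14\Bigr)\frac{h'^2}{h^2},
\end{align*}
the second one for locally Lipschitz $h$. Both are defined by closing their
quadratic forms from $C_0^\infty(I)$. The form of $\BQ_\e$ is the restriction
of the form of $\BA_\e$ to the functions
\begin{equation}\label{mode}
\chi(x)e(x,y),\qquad e(x,y)=\sqrt{\frac2{\e h(x)}}\,\sin\frac{\pi y}{\e h(x)},
\end{equation}
and the map $\chi\mapsto\chi e$ identifies $L^2(I)$ with a subspace of
$L^2(\Om_\e)$.

Friedlander and Solomyak \cite{FS} considered profiles that are positive and
continuous on $\bar I$, are $C^1$ away from their only maximum point $x=0$,
and satisfy
\begin{equation}\label{exp}
h(x)=M-c_\pm|x|^m+O(|x|^{m+1}),\qquad x\to\pm0,
\end{equation}
with $c_\pm>0$, $m\ge1$. They proved that
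\begin{equation}\label{FS1}
\e^{2\alpha}\La_j(\e)\to\mu_j,\qquad \alpha=2/(m+2),
\end{equation}
where $\mu_j$ are the eigenvalues of $\BH=-d^2/dx^2+q$ on $\R$ and
$q(x)=2\pi^2M^{-3}c_\pm|x|^m$ for $\pm x>0$. Their main tool, whose proof also
uses boundedness of $h'$, is the estimate
\begin{equation}\label{FS2}
\|\BA_\e^{-1}-\BQ_\e^{-1}\oplus\bz\|=O(\e^{3\alpha}).
\end{equation}
They left open whether it persists when $h$ vanishes at the ends of $I$.
Infinite strips were treated in \cite{FS2}.

Further terms of the asymptotics were found for smooth profiles by Borisov
and Freitas \cite{BF} (see also Fang \cite{F}), and for triangles by Dauge and
Raymond \cite{DR}. Nazarov, P\'erez and Taskinen \cite{NPT} studied thin
domains with edges and corners, and Pettersson \cite{P} studied locally
periodic boundaries. For smooth tubes in manifolds see \cite{LT,H}. Jerison
\cite{J} and Grieser and Jerison \cite{GJ} had earlier compared $\BA_\e$ with
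$\BS_\e$ uniformly over convex domains; the survey \cite{G} presents this
comparison as the basic principle of the subject. All these results rely on
piecewise smoothness, periodicity or convexity.

In this paper we reduce the problem to one dimension for \emph{every}
profile, with an error of the optimal order $\e^2$ and an absolute constant.
We then find the exact modulus of continuity under which $\BS_\e$ gives the
correct second term, and the optimal exponent in \eqref{FS2}.

\vskip0.2cm
The general model is built from two positive solutions $u_l,u_r$ of
\begin{equation}\label{eq}
u_{xx}+u_{yy}+\frac{\pi^2}{M^2\e^2}\,u=0\quad\text{in }\Om_\e.
\end{equation}
Call a smooth function $\eta(x)$ a \emph{left cutoff} if $0\le\eta\le1$,
$\eta=1$ near $-a$ and $\eta=0$ near $b$. We require that
\begin{equation}\label{bc}
\eta u_l,\ (1-\eta)u_r\in H^1_0(\Om_\e)\quad\text{for every left cutoff }\eta.
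\end{equation}
Thus $u_l$ obeys the Dirichlet condition except at the right end, and $u_r$
except at the left end. We show in Section \ref{s:main} that such pairs exist
and that $\int(u_r\partial_xu_l-u_l\partial_xu_r)\,dy$ is a positive constant
for a.e.\ $x$. Fix any pair for which this constant is $1$. Put
$\xi=u_l/u_r$, and define a measure on $(0,\infty)$ by
\[\mathfrak m(E)=\int_{\{\xi\in E\}}u_r^2\,dxdy.\]
Let $\kappa_j(\e)$ be the eigenvalues of the string $-F''=\kappa F\mathfrak m$,
that is, the min-max values of
\[\int_0^\infty F'(t)^2dt\Big/\int_0^\infty F^2d\mathfrak m,\qquad
F(0)=0,\quad F'\in L^2(0,\infty).\]

\begin{thm}\label{t:eig}
There is an absolute constant $C_0$ such that for every profile, every
$\e>0$ and every $j$,
\begin{equation}\label{eig}
0\le\frac1{\La_j(\e)}-\frac1{\kappa_j(\e)}\le C_0M^2\e^2.
\end{equation}
In particular,
\[\lambda_j(\e)=\frac{\pi^2}{M^2\e^2}
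+\kappa_j(\e)\bigl(1+O(\e^2\kappa_j(\e))\bigr),\]
and here $\e^2\kappa_j(\e)\to0$ as $\e j\to0$.
\end{thm}

This follows from a statement about the resolvent. Let $\BG_\e$ be the
integral operator in $L^2(\Om_\e)$ with the kernel
\begin{equation}\label{kernel}
G_\e(z,z')=\min\{u_l(z)u_r(z'),\ u_l(z')u_r(z)\}.
\end{equation}

\begin{thm}\label{t:res}
For every profile and every $\e>0$, the operator $\BG_\e$ is compact and
non-negative, its non-zero eigenvalues are $1/\kappa_j(\e)$, and
\begin{equation}\label{res}
0\le\BA_\e^{-1}-\BG_\e\le C_0M^2\e^2.
\end{equation}
The order is exact for every profile: for all small $\e$ one has
$\|\BA_\e^{-1}-\BG_\e\|\ge c_0M^2\e^2$, where $c_0>0$ is absolute.
\end{thm}

Next we ask when the string can be replaced by the explicit operator
$\BS_\e$. Denote its eigenvalues by $\nu_j(\e)$. Nothing is assumed below
about the set where $h=M$, or about the way $h$ approaches $M$.

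\begin{thm}\label{t:hold}
$1^\circ$ If $h$ is H\"older continuous on $I$ with exponent $2/3$, then
\begin{equation}\label{hold}
\lambda_j(\e)=\frac{\pi^2}{M^2\e^2}+\nu_j(\e)(1+o(1))\quad\text{as }\e j\to0.
\end{equation}

$2^\circ$ Let $\omega$ be a concave modulus of continuity such that
$\limsup_{r\to0}r^{-2/3}\omega(r)=\infty$. Then there is a function
$h\ge1/2$ on $[-1,1]$, with $|h(x)-h(x')|\le\omega(|x-x'|)$, which is
$C^\infty$ away from its only maximum point $x=0$, and for which
\[\limsup_{\e\to0}\La_j(\e)/\nu_j(\e)=\infty\quad\text{for every }j.\]
\end{thm}

As a consequence, \eqref{exp} is needed only on average.

\begin{cor}\label{c:av}
Let $h$ be H\"older continuous with exponent $2/3$, let $M-h(x)\ge c|x|^m$ on
$I$ with $c>0$, and let
\[\frac1x\int_0^x(M-h(t))\,dt\sim\frac{c_\pm|x|^m}{m+1},\qquad x\to\pm0.\]
Then \eqref{FS1} holds.
\end{cor}

The last theorem is the sharp form of \eqref{FS2}. It allows $h$ to vanish at
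the ends of $I$ in an arbitrary way.

\begin{thm}\label{t:Q}
Let the profile $h$ be continuous on $\bar I$ and Lipschitz on compact subsets
of $\{x\in\bar I:h(x)>0\}$. Let $h(0)=M$ and $M-h(x)\ge c|x|^m$, where $c>0$,
$m\ge1$. Then
\begin{equation}\label{Q1}
\|\BA_\e^{-1}-\BQ_\e^{-1}\oplus\bz\|=O(\e^{\min(2,4\alpha)}).
\end{equation}
For every $m$ this exponent is the best possible, even among the profiles of
\cite{FS}. If in addition $h'(x)^2=o(|x|^{m-2})$ as $x\to0$, then
\begin{equation}\label{Q2}
\lim_{\e\to0}\e^{-2}\|\BA_\e^{-1}-\BQ_\e^{-1}\oplus\bz\|=\frac{M^2}{3\pi^2}.
\end{equation}
\end{thm}

Note that $\min(2,4\alpha)>3\alpha$ for all $m>1$. The additional condition
is automatic if $m<2$, and it holds whenever $h'=O(|x|^{m-1})$.

\vskip0.2cm
Let us deduce Theorem \ref{t:eig} from Theorem \ref{t:res}. The min-max
principle turns \eqref{res} into \eqref{eig}. For each $\delta\in(0,M)$ there
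is an interval $J$ on which $h>M-\delta$. Using trial functions supported
over $J$, we get
\begin{equation}\label{small}
\e^2\max\{\La_j(\e),\nu_j(\e)\}\le
\frac{\pi^2}{(M-\delta)^2}-\frac{\pi^2}{M^2}+\frac{\pi^2\e^2j^2}{|J|^2}.
\end{equation}
So $\e^2\La_j$ and $\e^2\nu_j$ tend to zero with $\e j$, and by \eqref{eig} so
does $\e^2\kappa_j$.

Several ingredients are borrowed. Restricting the form to functions of one
variable, and using the transversal gap on the complement, is the scheme of
\cite{FS}. Taking the ratio of two solutions as a coordinate is the classical
passage from a Sturm--Liouville operator to a string \cite{KK}. In several
variables it is the method of harmonic coordinates from homogenization; see,
e.g., \cite{OZ}. The main new step is Proposition \ref{p:poinc}, a Poincar\'e
inequality that is uniform over all profiles.

Section \ref{s:bounds} contains preliminary bounds, and Section \ref{s:bhp} a
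boundary Harnack inequality. Theorems \ref{t:res}, \ref{t:hold} and \ref{t:Q}
are proved in Sections \ref{s:main}--\ref{s:Q}. Section \ref{s:rem} consists
of remarks.

\section{Lower and upper bounds for $\La_j(\e)$}\label{s:bounds}

All functions are real, and functions on $\Om_\e$ are extended by zero. We
often omit the index $\e$, and write
\[\ba[\psi,\phi]=\int\Bigl(\nabla\psi\cdot\nabla\phi
-\frac{\pi^2}{M^2\e^2}\psi\phi\Bigr)dxdy,\qquad \ba[\psi]=\ba[\psi,\psi].\]
The form of $\BS_\e$ is denoted by $\bs$. The Poincar\'e inequality on vertical
segments gives
\begin{equation}\label{fib}
\ba[\psi]\ge\|\psi_x\|^2+\int V\psi^2dxdy,\qquad\psi\in H^1_0(\Om).
\end{equation}
Hence $\ba$ is an equivalent scalar product on $H^1_0(\Om)$.

Let $\CE$ be a closed subspace of $H^1_0(\Om)$, let $\Pi$ be the
$\ba$-orthogonal projection onto $\CE$, and let $\BB$ be the operator generated
by $\ba|_\CE$ in the $L^2$-closure of $\CE$. Since
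$\ba[\Pi\BA^{-1}f,\psi]=(f,\psi)$ for $\psi\in\CE$, we have
$\Pi\BA^{-1}=\BB^{-1}\oplus\bz$ and
\begin{equation}\label{gal}
\bigl((1-\Pi)\BA^{-1}f,f\bigr)=\ba[(1-\Pi)\BA^{-1}f]
=\min_{\psi\in\CE}\ba[\BA^{-1}f-\psi].
\end{equation}
Also, by the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
(\BA^{-1}f,f)\ge\|f\|^4/\ba[f],\qquad 0\ne f\in H^1_0(\Om).
\end{equation}

Dividing both variables by $M\e$, we arrive at the case $M=\e=1$, with another
interval and another profile. We call this the \emph{normalized} setting. In
it, let $\varphi(y)=\sqrt2\sin\pi y$ on $(0,1)$ and $\varphi=0$ elsewhere. For
$\psi\in H^1_0(\Om)$ write
\begin{equation}\label{dec}
\psi=\chi(x)\varphi(y)+U,\qquad\chi(x)=\int\psi\varphi\,dy.
\end{equation}
Then $\int U_y^2dy\ge4\pi^2\int U^2dy$ and $\chi'^2\le\int\psi_x^2dy$ for
a.e.\ $x$, and
\begin{equation}\label{gap}
\ba[\psi]\ge\|\psi_x\|^2+\tfrac34\|U_y\|^2\ge\|\chi'\|^2+3\pi^2\|U\|^2.
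\end{equation}

\begin{lem}\label{l:low}
For every profile, $\La_j^{-1}\le\nu_j^{-1}+M^2\e^2/(3\pi^2)$.
\end{lem}
\begin{proof}
Normalize. By \eqref{fib}, $\bs[\chi]\le\ba[\psi]$. If $\chi$ is orthogonal to
the first $j-1$ eigenfunctions of $\BS$, then \eqref{gap} gives
$\|\psi\|^2=\|\chi\|^2+\|U\|^2\le(\nu_j^{-1}+(3\pi^2)^{-1})\ba[\psi]$. Now
apply the min-max principle.
\end{proof}

\begin{lem}\label{l:up}
Let $0<\sigma\le1$, and let $\wt h$ be a Lipschitz function with
$0<\wt h\le h$ and $\e|\wt h'|\le\sigma$. Let $\wt\nu_j$ be the Dirichlet
eigenvalues of $-d^2/dx^2+\wt V$ on $I$, where
$\wt V=\pi^2\e^{-2}(\wt h^{-2}-M^{-2})$. Then
$\La_j\le(1+11\sigma)\wt\nu_j$.
\end{lem}
\begin{proof}
Normalize, so that $|\wt h'|\le\sigma$. In contrast with \eqref{mode}, we
compress $\varphi$ only in a layer near the upper boundary. Put $g=1-\wt h$,
$k=\max(1+\sigma,1/\wt h)$, and
\[w=\varphi(Y),\qquad Y=\max\{y,\ 1-k(\wt h-y)\},\qquad0<y<\wt h(x).\]
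The function $Y(x,\cdot)$ maps $(0,\wt h)$ onto $(0,1)$. It equals $y$ outside
a layer of thickness $g/(k-1)\le g/\sigma$. In this layer $Y_y=k$ and
$|Y_x|\le k\sigma$. Since $\varphi'^2+\pi^2\varphi^2=2\pi^2$, we get
\begin{gather*}
\int w^2dy\ge\frac1k,\qquad\int w_x^2dy\le2\pi^2k^2\sigma g,\\
\int(w_y^2-\pi^2w^2)dy\le2\pi^2kg.
\end{gather*}
Let $\wt e=w/n$, where $n(x)^2=\int w^2dy$, and let
$W(x)=\int(|\nabla\wt e|^2-\pi^2\wt e^2)dy$. Note that
$\int\wt e_x^2dy\le n^{-2}\int w_x^2dy$.

Where $k=1+\sigma$, the inequality $2\pi^2g\le\wt V$ gives
$W\le(k^2+k^3\sigma)\wt V\le(1+11\sigma)\wt V$. Elsewhere $g\ge\sigma/2$, and
$\wt e$ is the function \eqref{mode} for $\wt h$. There
\[W\le\wt V+4\sigma^2\wt h^{-2}\le\wt V+8\sigma g\wt h^{-2}\le(1+\sigma)\wt V.\]
For $\chi\in C_0^\infty(I)$ we have $\chi\wt e\in H^1_0(\Om)$,
$\|\chi\wt e\|=\|\chi\|$ and $\ba[\chi\wt e]=\int(\chi'^2+W\chi^2)dx$. The
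min-max principle completes the proof.
\end{proof}

\section{A boundary Harnack inequality}\label{s:bhp}

In this section and the next one the setting is normalized, and $\nabla^2$
stands for $\partial_x^2+\partial_y^2$. For $J\subset I$ let
$\Om_J=\Om\cap(J\times\R)$. If $J$ is an open interval, a \emph{solution over
$J$} is a solution $u$ of \eqref{eq} in $\Om_J$ such that
$\theta(x)u\in H^1_0(\Om)$ for all $\theta\in C_0^\infty(J)$. For such $u$,
\begin{equation}\label{cacc}
\ba[\theta u]=\|\theta'u\|^2.
\end{equation}
Moreover, $u^+=\max(u,0)$, extended by zero, is a subsolution in $J\times\R$:
\begin{equation}\label{kato}
\ba[u^+,\phi]\le0\quad\text{if }\ 0\le\phi\in H^1(\R^2),\quad
\supp\phi\Subset J\times\R.
\end{equation}
To see this for smooth $\phi$, test the equation with $\phi\min(ku^+,1)$ and
let $k\to\infty$.

Harnack principles in domains bounded by very rough graphs go back to Davis
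\cite{D} and Bass and Burdzy \cite{BB}. We need a constant independent of the
graph, so we give a direct proof.

\begin{prop}\label{p:bhp}
Let $h\ge h_0>0$ on an open interval $J\subset I$, and let $K\subset J$ be a
compact interval. Let $u,\wt u$ be positive solutions over $J$, both equal to
$1$ at a point $(x_0,h_0/2)$ with $x_0\in K$. Then
\[u\le C\varphi\quad\text{and}\quad u\le C\wt u\qquad\text{in }\Om_K,\]
where $C$ depends only on $h_0$, $|J|$ and $\dist(K,\partial J)$.
\end{prop}
\begin{proof}
Let $\rho=\frac12\dist(K,\partial J)$, and let $K'$ be the closed
$\rho$-neighborhood of $K$. The functions $\exp(\pi\tau)u(x,y)$ and
$\exp(\pi\tau)\wt u(x,y)$ are harmonic in three variables. So the classical
Harnack inequalities, in the interior and at a flat boundary, give
\begin{equation}\label{flat}
cy\le u,\wt u\le Cy\quad\text{in }R_0=K'\times(0,h_0/2].
\end{equation}

We begin with a geometric observation. Let $F\le u$ solve \eqref{eq} in
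$\Om_J$ and belong to $H^1$ over compact subintervals of $J$. Suppose that
$F\le0$ in $R_0$ and $F(z_1)>0$ for some $z_1\in\Om_K$. The component $O$ of
$\{F>0\}$ containing $z_1$ cannot lie in $\Om_{K'}$. Otherwise the bounds
$0\le F1_O\le u$ would give $F1_O\in H^1_0(\Om)$, and we would have
$\ba[F1_O]=\ba[F,F1_O]=0$. Hence some arc $\gamma\subset\{F>0\}$ joins the
vertical sides of the rectangle $\Sigma=J_1\times(0,2)$, where $J_1$ is one of
the two open intervals of length $\rho$ adjacent to $K$. This arc separates
the top of $\Sigma$ from its bottom. Let $R$ be the component of
$\Sigma\setminus\gamma$ containing $\Sigma\cap R_0$. Then $R\subset\Om$,
because any point of $\Sigma\setminus\Om$ is joined to the top of $\Sigma$ by
a vertical segment that misses $\Om$.

Fix closed discs $B_1\subset J_1\times(h_0/4,h_0/2)$ and
$B_2\subset J_1\times(1,2)$. The weak Harnack inequality
\cite[Theorem 8.18]{GT}, applied along a chain of discs, shows that
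\begin{equation}\label{wh}
C^{-1}\inf_{B_1}Z\le\inf_{B_2}Z\le C\inf_{B_1}Z
\end{equation}
for every non-negative superharmonic function $Z$ in $\Sigma$.

\emph{Step 1.} Let $k=\min(1,1/|J|)$. The function
\[\Phi=\cos\bigl(k(x-x_0)\bigr)\cos\bigl(\sqrt{\pi^2-k^2}\,(y-\tfrac12)\bigr)\]
solves \eqref{eq}, and $0<c_1\le\Phi\le1$ on $J\times[0,1]$. For large $t$ the
function $F=u-t\Phi$ is negative in $R_0$. Suppose it is positive somewhere in
$\Om_K$. Put $Z=\min(u,c_1t)$ in $R$ and $Z=c_1t$ in $\Sigma\setminus R$.
Since $u$ is superharmonic and $u>c_1t$ near $\gamma$, the function $Z$ is
superharmonic in $\Sigma$. Now \eqref{flat} and \eqref{wh} give $t\le C$.
Thus $u\le C$ in $\Om_K$. Applying this with $K'$ in place of $K$, we get
$u\le C_1$ in $\Om_{K'}$.

\emph{Step 2.} Let $x'\in K$. By \eqref{kato}, $-\nabla^2u\le\pi^2C_1$ in
$(x'-\rho,x'+\rho)\times(0,1)$, and $u$ vanishes on the horizontal sides of
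this rectangle. The maximum principle gives
$u\le C_1\rho^{-2}(x-x')^2+Cy(1-y)$ there. Taking $x=x'$, we obtain
$u\le C\varphi$.

\emph{Step 3.} For large $t$ the function $F=u-t\wt u$ satisfies $F\le-cty$ in
$R_0$. Suppose it is positive somewhere in $\Om_K$, and put
$Y=(-F)^+1_R-F^+$ in $\Sigma$. Then $Y=-F$ on $R\cup\{F>0\}$, and $Y=-F^+$
outside $\bar R$. These two open sets cover $\Sigma$, so
$\nabla^2Y+\pi^2Y\le0$ in $\Sigma$ by \eqref{kato}. Also $Y\ge-C_1$. Therefore
\[Z=Y+C_1+\pi^2C_1(4-y^2)/2\]
is non-negative and superharmonic in $\Sigma$. We have $Z\ge ct$ on $B_1$ and
$Z\le C$ on $B_2$, so $t\le C$ by \eqref{wh}. Thus $u\le C\wt u$ in $\Om_K$.
\end{proof}

\section{Proof of Theorem \ref{t:res}}\label{s:main}

The definitions of $u_l,u_r$, including their normalization, are invariant
under dilations. So it is enough to treat the normalized setting.

\subsection{The string}
Take non-zero $f_n\ge0$ in $L^2(\Om)$ supported in $\{x>b-1/n\}$. The
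functions $\BA^{-1}f_n$ are positive solutions over $(-a,b-1/n)$. Let $u_n$ be
their multiples that equal $1$ at a fixed point of $\Om$. On compact
subintervals $K\subset I$ the profile is bounded away from zero. By Harnack's
inequality and Proposition \ref{p:bhp}, the $u_n$ with large $n$ are uniformly
bounded on each $\Om_K$, and a subsequence converges locally uniformly to a
positive solution $u_l$. For a left cutoff $\eta$ and large $n$ we have
$\ba[\eta u_n]=\|\eta'u_n\|^2\le C_\eta$, whence $\eta u_l\in H^1_0(\Om)$. The
function $u_r$ is obtained in the same way.

Now let $u_l,u_r$ be any positive solutions satisfying \eqref{bc}. For every
positive solution $u$ of \eqref{eq} in $\Om$, Jacobi's identity
\begin{equation}\label{jac}
\ba[\psi]=\int u^2|\nabla(\psi/u)|^2
\end{equation}
holds on $C_0^\infty(\Om)$, and by closure on $H^1_0(\Om)$. It shows that
$\ba[\min(\psi,u)]\le\ba[\psi]$ for $\psi\in C_0^\infty(\Om)$. Hence
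$\min(\psi,u)\in H^1_0(\Om)$ for all $\psi\in H^1_0(\Om)$. For $t>0$ put
\[T_t=\min(u_l,tu_r)=u_r\min(\xi,t).\]
If $\wt\eta$ is a left cutoff equal to $1$ on $\supp\eta$, then
$\eta T_t=\eta\min(\wt\eta u_l,tu_r)\in H^1_0(\Om)$. Similarly
$(1-\eta)T_t\in H^1_0(\Om)$, and so $T_t\in H^1_0(\Om)$. By \eqref{jac},
$u_r\nabla\xi$ is square integrable on $\{\xi<t\}$ and on $\{x<x'\}$ for every
$x'<b$.

The field $u_r^2\nabla\xi=u_r\nabla u_l-u_l\nabla u_r$ is divergence free.
Consequently,
\begin{equation}\label{div}
\int u_r^2\nabla\xi\cdot\nabla(\psi/u_r)=0
\end{equation}
whenever $0\le\psi\in H^1_0(\Om)$ and $u_r\nabla\xi\in L^2(\{\psi>0\})$.
Indeed, let $\phi_k\in C_0^\infty(\Om)$ tend to $\psi$ in $H^1$. The functions
$\min(\phi_k^+,\psi)$ have compact supports, vanish where $\psi$ does, and
also tend to $\psi$. They satisfy \eqref{div}, and \eqref{jac} allows us to
pass to the limit.

Apply \eqref{div} to $\eta T_t$ and to $(1-\eta)(tu_r-T_t)$, and subtract. The
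difference of these functions is $u_r(\min(\xi,t)-t(1-\eta))$, so
\[\ba[T_t]=\int_{\{\xi<t\}}u_r^2|\nabla\xi|^2=-t\int\eta'u_r^2\xi_x.\]
The left side is positive and does not depend on $\eta$. Hence
$\int u_r^2\xi_x\,dy$ is a positive constant, as claimed in the introduction.
From now on it equals $1$. Then
\begin{equation}\label{coarea}
\int_{\{\xi<t\}}u_r^2|\nabla\xi|^2=t,\qquad\ba[T_t,T_{t'}]=\min(t,t').
\end{equation}

Let $\CE$ be the closed linear span of the $T_t$ in $H^1_0(\Om)$. Since step
functions are dense in $L^2(0,\infty)$, \eqref{coarea} shows that $\CE$
consists of the functions $u_rF(\xi)$ with $F(0)=0$, $F'\in L^2(0,\infty)$,
and that
\[\ba[u_rF(\xi)]=\int_0^\infty F'^2dt,\qquad\ba[u_rF(\xi),T_t]=F(t).\]
Also $\|u_rF(\xi)\|^2=\int F^2d\mathfrak m$. So the operator $\BB$ of Section
\ref{s:bounds} has the eigenvalues $\kappa_j$. If $\Pi\BA^{-1}f=u_rF(\xi)$,
then $F(t)=(f,T_t)$. This means that $\Pi\BA^{-1}$ has the kernel
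\eqref{kernel}. Thus $\BG=\Pi\BA^{-1}=\BB^{-1}\oplus\bz$, and
$\BG\le\BA^{-1}$ by \eqref{gal}.

\subsection{Level lines of $\xi$}
For $x\in I$ let $\ox(x)$ be the supremum of $\xi$ over $\Om_{(-a,x]}$, and
$\ux(x)$ its infimum over $\Om_{[x,b)}$. Both functions are non-decreasing.
If $K=[x_1,x_2]\subset I$ and $x_1<x_2$, then
\begin{equation}\label{max}
\sup_{\Om_K}\xi=\ox(x_2)<\infty,\qquad\inf_{\Om_K}\xi=\ux(x_1)>0.
\end{equation}
Indeed, $t=\sup_{\Om_K}\xi$ is finite by Proposition \ref{p:bhp}. Take a left
cutoff with $\supp\eta'\subset K$. The function $\psi=\eta(u_l-T_t)$ equals
$u_r(\xi-t)^+$ for $x<x_1$ and vanishes for $x\ge x_1$. So \eqref{div} reads
$\ba[\psi]=0$, and $\psi=0$. For the infimum use $(1-\eta)(tu_r-T_t)$.

The next lemma says that, where the strip is wide, a level line of $\xi$ has
bounded horizontal extent.

\begin{lem}\label{l:level}
There is an absolute integer $L$ such that $\ox(x)\le\ux(x+L)$ whenever
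$[x,x+L+2]\subset I$ and $h\ge1/2$ on this segment.
\end{lem}
\begin{proof}
Translate so that $x=0$. Put $p_k=\ox(k)-\ox(0)\ge0$ and
$n_k=\ox(0)-\ux(k)$. Suppose that $n_L>0$. Then $n_0\ge n_1\ge\dots\ge n_L>0$.

For $1\le k\le L$, the functions $(\xi-\ux(k-1))u_r$ and $(\ox(k+2)-\xi)u_r$
are non-negative solutions over $(k-1,k+2)$. They are positive, since $\xi$ is
real analytic and, by \eqref{coarea}, not constant. Compare each of them with
$u_r$ over $[k,k+1]$ by Proposition \ref{p:bhp}. In view of \eqref{max}, we
get, with an absolute $C>1$,
\begin{equation*}
p_{k+1}+n_{k-1}\le C(n_{k-1}-n_k),\qquad
p_{k+2}+n_k\le C(p_{k+2}-p_{k+1}).
\end{equation*}
The first inequality with $k=L$ gives $p_{L+1}\le Cn_1$. The second one gives
$n_1\le Cp_3$ and $p_{k+1}\le(1-1/C)p_{k+2}$. Therefore
$n_1\le C^2(1-1/C)^{L-2}n_1$, which is false if $L$ is large.
\end{proof}

\subsection{A Poincar\'e inequality}
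In the rest of this section all constants are absolute.

\begin{prop}\label{p:poinc}
If $\psi\in H^1_0(\Om)$ and $\ba[\psi,T_t]=0$ for all $t>0$, then
$\|\psi\|^2\le C_0\,\ba[\psi]$.
\end{prop}
\begin{proof}
Write $\psi=\chi\varphi+U$ as in \eqref{dec}, and let $N=2L+5$. For
$x_0\in\R$ put $J=(x_0-N,x_0+N)$ and
\[E(x_0)=\int_{J\times(0,1)}(\psi_x^2+U_y^2)\,dxdy.\]
It suffices to prove that
\begin{equation}\label{loc}
\chi(x_0)^2\le CE(x_0).
\end{equation}
Indeed, integration in $x_0$ and \eqref{gap} then give
$\|\chi\|^2+\|U\|^2\le C\ba[\psi]$. Translate so that $x_0=0$, and let
$r=\psi-\chi(0)\varphi=(\chi-\chi(0))\varphi+U$. Clearly,
\begin{equation}\label{r}
\|r\|_{H^1(J\times(0,1))}^2\le CE(0).
\end{equation}

Suppose first that some $x_1\in\bar J$ lies outside $I$ or has $h(x_1)<1/2$.
Then $r=-\chi(0)\varphi$ on $\{x_1\}\times(1/2,1)$, and \eqref{loc} follows
from \eqref{r} and the trace inequality.

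Now let $\bar J\subset I$ and $h\ge1/2$ on $\bar J$. Replacing $(u_l,u_r)$ by
$(\tau u_l,\tau^{-1}u_r)$ changes neither $\CE$ nor \eqref{coarea}. So we may
assume that $u_r(0,1/4)=1$. By Proposition \ref{p:bhp} and \eqref{flat}, for
$|x|\le N-1$ we have
\begin{equation}\label{ur}
u_r\le C\varphi,\qquad u_r\ge c\ \text{ if }\ 1/8\le y\le1/4.
\end{equation}
Let $K=[-2,L+2]$, $t_1=\inf_{\Om_K}\xi$ and $t_2=\sup_{\Om_K}\xi$. By
\eqref{max} and Lemma \ref{l:level}, $\xi\le t_1$ at $x=-L-2$ and $\xi\ge t_2$
at $x=2L+2$. Apply the Cauchy--Schwarz inequality on the horizontal segments
that join these two lines at heights $1/8\le y\le1/4$. With \eqref{coarea},
this gives
\[t_2-t_1=\int_{\{t_1<\xi<t_2\}}u_r^2|\nabla\xi|^2\ge c(t_2-t_1)^2.\]
Hence
\begin{equation}\label{osc}
t_2-t_1\le C.
\end{equation}

Take $t=\ox(0)\in[t_1,t_2]$ and $D=u_l-tu_r$. By \eqref{ur} and \eqref{osc},
$|D|\le C$ in $\Om_K$. By \eqref{cacc}, the $H^1$-norm of $D$ over $(-1,L+1)$
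is at most $C$. Fix $0\le\zeta\in C_0^\infty(-1,L+1)$ equal to $1$ near
$[0,L]$, and define
\[\ell(\phi)=-\ba[D^+,\zeta(x)\phi],\qquad
\phi\in H^1(K\times\R),\quad\phi=0\ \text{ for }y\notin(0,1).\]
Then $|\ell(\phi)|\le C\|\phi\|_{H^1(K\times(0,1))}$. By \eqref{kato},
$\ell(\phi)\ge0$ if $\phi\ge0$. Moreover,
\begin{equation}\label{ell}
\ell(\phi)=\ba[T_t,\phi]\quad\text{for }\phi\in H^1_0(\Om).
\end{equation}
It is enough to check this for $\phi\in C_0^\infty(\Om)$. Since
$T_t=u_l-D^+$, we have $\ba[T_t,\zeta\phi]=\ell(\phi)$. Further, $T_t=u_l$ for
$x\le0$, and $T_t=tu_r$ for $x\ge L$ by Lemma \ref{l:level}. Hence
$\ba[T_t,(1-\zeta)\phi]=0$.

In $\Om_K$ we have $u_r=T_{t_1}/t_1$, so $\ell(u_r)=1$ by \eqref{ell} and
\eqref{coarea}. Positivity of $\ell$ and \eqref{ur} now give
$\ell(\varphi)\ge c$. On the other hand, by \eqref{ell} and the assumption,
\[0=\ell(\psi)=\chi(0)\ell(\varphi)+\ell(r).\]
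Together with \eqref{r}, this proves \eqref{loc}.
\end{proof}

\subsection{End of the proof}
Apply Proposition \ref{p:poinc} to $\psi=(\BA^{-1}-\BG)f=(1-\Pi)\BA^{-1}f$.
By \eqref{gal}, $\|\psi\|^2\le C_0\ba[\psi]=C_0(\psi,f)$. So
$\|\psi\|\le C_0\|f\|$, which proves \eqref{res}.

For the lower bound, recall that the original profile exceeds $M/2$ on some
interval. For small $\e$, therefore, the second case of the last proof occurs
at some point, which we again call $0$. By \eqref{osc}, Harnack's inequality
and interior gradient estimates, $c\le u_r\le C$ and
$|\nabla u_r|+|\nabla\xi|\le C$ in the disc of radius $1/8$ about
$z_0=(0,1/4)$. Fix a smooth $f_0\ne0$ supported in the unit disc, with
$\int f_0=0$. For $\rho<1/8$ put $f(z)=f_0((z-z_0)/\rho)/u_r(z)$. Then
$c\rho^2\le\|f\|^2\le C\rho^2$ and $\ba[f]\le C$, so
$(\BA^{-1}f,f)\ge c\rho^4$ by \eqref{cs}. At the same time,
\[(\BG f,f)=\iint(fu_r)(z)(fu_r)(z')
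\bigl(\min\{\xi(z),\xi(z')\}-\xi(z_0)\bigr)dzdz'\le C\rho^5.\]
A small absolute value of $\rho$ gives $\|\BA^{-1}-\BG\|\ge c_0$. \qed

\section{Proof of Theorem \ref{t:hold}}\label{s:hold}

\subsection{Statement $1^\circ$}
By Lemma \ref{l:low} and \eqref{small}, $\liminf\La_j/\nu_j\ge1$ as
$\e j\to0$. For the opposite bound, let $|h(x)-h(x')|\le B|x-x'|^{2/3}$. Fix
$\sigma\in(0,1]$ and put
\[\wt h(x)=\inf_{x'\in I}\bigl(h(x')+\sigma\e^{-1}|x-x'|\bigr).\]
This function satisfies the assumptions of Lemma \ref{l:up}, and
\[h-\wt h\le\sup_{r>0}(Br^{2/3}-\sigma\e^{-1}r)\le B^3\sigma^{-2}\e^2.\]
So for small $\e$ we have $\wt V\le V+C\sigma^{-2}$ on $\{h\ge M/4\}$, with
$C$ depending only on $h$.

Fix a Lipschitz function $0\le\eta\le1$ that equals $1$ on $\{h\ge M/2\}$ and
$0$ on $\{h\le M/4\}$. Since $\int_{\{h<M/2\}}\chi^2\le C\e^2\bs[\chi]$, we
have
\[\bs[\eta\chi]\le(1+C\e)\bs[\chi],\qquad
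\|\eta\chi\|^2\ge\|\chi\|^2-C\e^2\bs[\chi].\]
Let $\chi$ run over the span of the first $j$ eigenfunctions of $\BS_\e$, and
use $\eta\chi$ as trial functions for $\wt\nu_j$. By Lemma \ref{l:up}, for
small $\e j$,
\begin{equation}\label{upper}
\La_j\le(1+11\sigma)\,\frac{(1+C\e)\nu_j+C\sigma^{-2}}{1-C\e^2\nu_j}.
\end{equation}

Consider a sequence of pairs $(\e,j)$ with $\e j\to0$. Passing to a
subsequence, we may assume that $\nu_j(\e)\to\nu\in(0,\infty]$. If
$\nu=\infty$, then \eqref{upper} gives $\limsup\La_j/\nu_j\le1+11\sigma$, and
$\sigma$ is arbitrary.

If $\nu<\infty$, then $j$ is bounded, and we may take it constant. Along a
further subsequence, the first $j$ normalized eigenfunctions of $\BS_\e$
converge uniformly and weakly in $H^1_0(I)$. The limits are orthonormal and
vanish where $h<M$. On their span, $\|\chi'\|^2\le\nu\|\chi\|^2$. For such
$\chi$, the function $\chi(x)\sin(\pi y/M\e)$ belongs to $H^1_0(\Om_\e)$.
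Hence $\La_j(\e)\le\nu$, and again $\limsup\La_j/\nu_j\le1$. \qed

\subsection{Statement $2^\circ$}
The example is a sum of combs whose teeth are too thin to affect $\BS_\e$.
Their effect on $\BA_\e$ comes from the following fact.

\begin{lem}\label{l:comb}
In the normalized setting, let $0<d<1$, and let $\Om$ miss the segments
$\{(k+\frac12)d\}\times[1-d,1]$, $k\in\mathbb Z$. Then $\La_1\ge cd$ with an
absolute $c>0$.
\end{lem}
\begin{proof}
Use \eqref{dec} in the layer $P=\R\times(1-d,1)$. Since $\psi$ vanishes on the
segments and $U$ vanishes at $y=1$, we have $\|\psi\|_{L^2(P)}\le d\|\psi_x\|$
and $\|U\|_{L^2(P)}\le d\|U_y\|$. By \eqref{gap},
$cd^3\|\chi\|^2\le\|\chi\varphi\|^2_{L^2(P)}\le Cd^2\ba[\psi]$. Finally,
$\|U\|^2\le\ba[\psi]$.
\end{proof}

Fix $\theta\in C_0^\infty(-1,1)$ with $0\le\theta\le1$, $|\theta'|\le3$ and
$\theta=1$ on $[-\frac12,\frac12]$. Start with $r_1=1/2$, $\e_0=1$. Given
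$r_n$, put $N_n=nr_n^{-2}\ge4$, and for $\e_n>0$ put
\[w_n=\e_n^3,\qquad d_n=N_n\e_n^2,\qquad p_n=N_n\e_n^3,\qquad r_{n+1}=p_n/4.\]
Since $d_n=N_nw_n^{2/3}$, the assumption on $\omega$ allows us to choose
$\e_n$ so that
\[p_n\le r_n,\qquad d_n\le2^{-n-1}\e_{n-1}^2,\qquad6d_n\le2^{-n}\omega(w_n).\]
Define $h=1-\sum_ng_n$, where
\begin{gather*}
g_n(x)=d_n\bigl(1-(1-\tau_n(x))\,\theta(x/2r_n)\bigr),\\
\tau_n(x)=\sum_{k\in\mathbb Z}\theta\bigl((x-(k+\tfrac12)p_n)/w_n\bigr).
\end{gather*}
We have $0\le g_n\le d_n$ and $|g_n'|\le6d_n/w_n$. As $\omega$ is concave and
non-decreasing,
\[|g_n(x)-g_n(x')|\le6d_n\min(1,|x-x'|/w_n)\le2^{-n}\omega(|x-x'|).\]
Further, $g_n=0$ for $|x|\le r_{n+1}$ and $g_n=d_n$ for $|x|\ge2r_n$. So $h$
has the required modulus of continuity, $h\ge1/2$, $h(0)=1$, and away from $0$
the function $h$ is smooth and less than $1$.

At the points $(k+\frac12)p_n$ we have $g_n=d_n$, and $p_n=\e_nd_n$. Lemma
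\ref{l:comb} gives
\[\La_j(\e_n)\ge cd_n\e_n^{-2}=cn\,r_n^{-2}.\]
On $J=(-r_n,r_n)$, the functions $g_k$ with $k<n$ vanish, $g_n=d_n\tau_n$, and
$\sum_{k>n}g_k\le\e_n^2$. Since $d_nw_n/p_n=\e_n^2$, it follows that
$\int_JV_{\e_n}dx\le Cr_n$. For $\chi\in H^1_0(J)$ we get
$\int V_{\e_n}\chi^2\le Cr_n\sup\chi^2\le C\|\chi'\|^2$. Therefore
$\nu_j(\e_n)\le Cj^2r_n^{-2}$, and $\La_j(\e_n)/\nu_j(\e_n)\ge cn/j^2$. \qed

\subsection{Proof of Corollary \ref{c:av}}\label{ss:cor}
By $1^\circ$, it suffices to show that $\e^{2\alpha}\nu_j\to\mu_j$. After the
substitution $x=\e^\alpha t$, the operator $\e^{2\alpha}\BS_\e$ has the
potential $q_\e(t)=\e^{2\alpha}V_\e(\e^\alpha t)\ge c|t|^m$. By assumption,
$\int_0^tq_\e\to\int_0^tq$ for every $t$. Hence
$\int_Jq_\e\chi_\e^2\to\int_Jq\chi^2$ whenever $J$ is a compact interval and
continuous functions $\chi_\e$ tend to $\chi$ uniformly on $J$.

Trial functions from $C_0^\infty(\R)$ now give
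$\limsup\e^{2\alpha}\nu_j\le\mu_j$. So the first $j$ normalized eigenfunctions
have bounded energy. Along subsequences they converge in $L^2(\R)$, locally
uniformly, and weakly in $H^1(\R)$. The limits are orthonormal, and on their
span the Rayleigh quotient of $\BH$ does not exceed the limit of
$\e^{2\alpha}\nu_j$ along the subsequence. Thus
$\liminf\e^{2\alpha}\nu_j\ge\mu_j$. \qed

\section{Proof of Theorem \ref{t:Q}}\label{s:Q}

Here we use the original variables, and constants depend on $h$. Let
$\langle\cdot,\cdot\rangle$ be the scalar product in the variable $y$. The
function \eqref{mode} satisfies $\langle e,e\rangle=1$ and
$\langle e_x,e_x\rangle=v$. We apply \eqref{gal} to the closure $\CE$ of
$\{\chi e:\chi\in C_0^\infty(I)\}$, for which $\BB=\BQ_\e$.

\subsection{Upper bounds}
By \eqref{fib} and scaling, as in \cite[Lemma 2.1]{FS},
\[\ba[\psi]\ge\|\psi_x\|^2+c\e^{-2}\bigl\||x|^{m/2}\psi\bigr\|^2
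\ge c\e^{-2\alpha}\|\psi\|^2.\]
Let $\|f\|=1$ and $u=\BA^{-1}f$. Then
\begin{equation}\label{apr}
\|u\|\le C\e^{2\alpha},\qquad\|u_x\|\le C\e^\alpha,\qquad
\bigl\||x|^{m/2}u\bigr\|\le C\e^{1+\alpha}.
\end{equation}
Take a smooth $0\le\theta(x)\le1$ that vanishes near $0$ and equals $1$ where
$h\le M/2$. We have
\[c\e^{-2}\|\theta u\|^2\le\ba[\theta u]=(f,\theta^2u)+\|\theta'u\|^2
\le\|\theta u\|+C\e^2,\]
so that $\|\theta u\|\le C\e^2$.

Let $\eta$ be the cutoff from Section \ref{s:hold}. On its support $v$ is
bounded. Put
\[\chi=\langle u,e\rangle,\qquad\beta=\eta\chi,\qquad U=u-\beta e,\qquad
\gamma=\langle U,e\rangle=(1-\eta)\chi.\]
Then $\beta e\in\CE$, so the quantity \eqref{gal} is at most $\ba[U]$. For
each $x$, either $\langle U,e\rangle=0$ or $h(x)\le M/2$. In both cases
$\langle U_y,U_y\rangle\ge4\pi^2(M\e)^{-2}\langle U,U\rangle$. Hence
\begin{equation}\label{U}
\|U\|^2\le\frac{M^2\e^2}{3\pi^2}\ba[U],\qquad\|U_x\|^2\le\ba[U].
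\end{equation}
Since $\langle e,U_x\rangle=\gamma'-\langle e_x,U\rangle$,
\[\ba[\beta e,U]=\int_{\supp\eta}\bigl(V\beta\gamma+\beta'\gamma'
-\beta'\langle e_x,U\rangle+\beta\langle e_x,U_x\rangle\bigr)dx.\]
Here $V\beta\gamma\ge0$ and
$\beta'\gamma'\ge-|\eta'\chi\chi'|-\eta'^2\chi^2$. By \eqref{apr}, the norms
of $\chi'$ and $\beta'$ in $L^2(\supp\eta)$ are $O(\e^\alpha)$. Also
$\|\eta'\chi\|\le C\|\theta u\|\le C\e^2$. Therefore
\[\ba[U]=(f,U)-\ba[\beta e,U]\le(1+C\e^\alpha)\|U\|
+\|\sqrt v\,\beta\|\,\|U_x\|+C\e^{2+\alpha}.\]
With \eqref{U}, this gives
\begin{equation}\label{fin}
\ba[U]^{1/2}\le\frac{M\e}{\sqrt3\,\pi}+\|\sqrt v\,\beta\|+C\e^{1+\alpha/2}.
\end{equation}
By \eqref{apr}, $\|\sqrt v\,\beta\|\le C\e^{2\alpha}$. This proves
\eqref{Q1}. If $m<2$, then $2\alpha>1$, and we also get the upper bound in
\eqref{Q2}.

Let $m\ge2$ and $h'^2=o(|x|^{m-2})$. For every $\delta>0$, on $\supp\eta$,
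\[v\le\delta|x|^{m-2}+C_\delta|x|^m
\le\delta\e^{\alpha(m-2)}+(\delta\e^{-2\alpha}+C_\delta)|x|^m.\]
Now \eqref{apr} and the equality $\alpha(m+2)=2$ give
$\|\sqrt v\,\beta\|^2\le C\delta\e^2+C_\delta'\e^{2+2\alpha}$. So
$\|\sqrt v\,\beta\|=o(\e)$ uniformly in $f$, and \eqref{fin} again gives the
upper bound in \eqref{Q2}.

\subsection{Lower bounds}
Take $f=\zeta(x/\sqrt\e)\sin(2\pi y/\e h(x))$ with
$0\ne\zeta\in C_0^\infty(\R)$. Then $(\BQ_\e^{-1}\oplus\bz)f=0$ and
$\ba[f]=(3\pi^2M^{-2}+o(1))\e^{-2}\|f\|^2$. By \eqref{cs}, the lower limit of
the expression in \eqref{Q2} is always at least $M^2/(3\pi^2)$. This completes
the proof of \eqref{Q2}, and shows that \eqref{Q1} is sharp for $m\le2$.

For $m>2$ consider
\[h(x)=1-|x|^m+|x|^{m+1}\sin(|x|^{-m}),\qquad|x|\le1/2.\]
This profile satisfies the assumptions of \cite{FS} and of the theorem, and
$h'^2=m^2\cos^2(|x|^{-m})+o(1)$ as $x\to0$. Hence
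$P(x):=\int_0^x(v-v_0)\,dt=o(x)$, where
$v_0=\frac{m^2}2(\frac{\pi^2}3+\frac14)$.

Let $\chi$ be the normalized ground state of $\BQ_\e$ and $\lambda$ its
eigenvalue. A trial function supported in $|x|<\e^\alpha$ shows that
$\nu_1\le\lambda\le C\e^{-2\alpha}$. So $\|\chi'\|\le C\e^{-\alpha}$ and
$\int|x|^m\chi^2\le C\e^{m\alpha}$, and by H\"older's inequality
$\|x\chi\|\le C\e^\alpha$. Since $|P|\le\delta|x|+C_\delta|x|^{m/2}$ for every
$\delta>0$, we get $\|P\chi\|=o(\e^\alpha)$. Consequently,
\[\lambda\ge\nu_1+\int v\chi^2=\nu_1+v_0-2\int P\chi\chi'=\nu_1+v_0+o(1).\]
On the other hand, Lemma \ref{l:up} with $\wt h=h$ gives
$\La_1\le\nu_1+O(\e^{1-2\alpha})=\nu_1+o(1)$. Thus, for small $\e$,
\[\|\BA_\e^{-1}-\BQ_\e^{-1}\oplus\bz\|\ge\La_1^{-1}-\lambda^{-1}
\ge c\e^{4\alpha}.\]
This completes the proof. \qed

\section{Remarks on possible extensions}\label{s:rem}

{\bf 1.} Theorem \ref{t:res} also controls eigenfunctions. If $\Psi_j$ is a
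normalized eigenfunction of $\Delta_\e$ for $\lambda_j(\e)$, then
$\|(\BG_\e-\kappa_j^{-1})\Psi_j\|\le2C_0M^2\e^2$. Let $F_k$ be the
eigenfunctions of the string. For $0<\delta\le\kappa_j^{-1}$, the function
$\Psi_j$ therefore lies within $2C_0M^2\e^2/\delta$ of the span of those
$u_rF_k(\xi)$ for which $|\kappa_k^{-1}-\kappa_j^{-1}|<\delta$.

\vskip0.2cm
{\bf 2.} The question in \cite[Section 6]{FS} about vanishing profiles also
concerns the norm convergence of the rescaled operators $\BQ_\e^{-1}$ to
$\BH^{-1}$. Under \eqref{exp} and the assumptions of Theorem \ref{t:Q}, the
argument of Section \ref{ss:cor} applies to $\BQ_\e$, because $v\ge0$ is
bounded near $0$. Since the $\mu_j$ are simple, it gives convergence of each
eigenvalue and, up to sign, of each eigenfunction. Since $\mu_j\to\infty$, the
inverse operators converge in norm. So both parts of the question have a
positive answer.

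\vskip0.2cm
{\bf 3.} We have not determined the best constant $C_0$. For a rectangle one
can choose $u_l,u_r$ so that $\BG_\e=\BQ_\e^{-1}\oplus\bz$, which shows that
the constant in \eqref{res} is at least $1/(3\pi^2)$. The proof of Proposition
\ref{p:bhp} uses the fact that an arc separates a rectangle, and we do not
know whether Theorem \ref{t:res} has an equally general analogue for tubes in
higher dimensions.

\end{document}
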